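\documentclass{amsart}
\usepackage{amssymb}
\usepackage{hyperref}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\J}{\mathcal{J}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\U}{\mathcal{U}}
\renewcommand{\P}{\mathcal{P}}
\renewcommand{\S}{\mathcal{S}}
\newcommand{\cz}{\mathrm{CZ}}
\newcommand{\link}{\mathrm{link}}
\newcommand{\dist}{\mathrm{dist}}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{dfn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\title[Uniform transversality and weakly convex foliations]{Uniform transversality and weakly convex foliations on the tight $3$-sphere}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of de Paulo, Hryniewicz, Kim and Salom\~ao on weakly convex foliations with prescribed index-$2$ binding orbits for possibly degenerate Reeb flows on the tight $3$-sphere. We show that the Hofer--Wysocki--Zehnder foliation of a single nearby nondegenerate contact form becomes transverse to the given flow after a small isotopy. This follows from one a priori estimate, whose proof uses no Fredholm theory, gluing or intersection theory. The hypothesis on the actions of the index-$2$ orbits turns out to be unnecessary.
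\end{abstract}

\maketitle
\tableofcontents

\section{Introduction and main results}

The purpose of this paper is to give a short construction of transverse foliations for weakly convex Reeb flows on the tight $3$-sphere that may have degenerate periodic orbits.

Such flows occur on energy levels slightly above saddle-center equilibria. The Lyapunov orbits in the necks have index $2$, and a foliation with these orbits in its binding yields homoclinic or heteroclinic connections; see \cite{dPKSS} for the H\'enon--Heiles system and \cite{LS,LS2} for the restricted three-body problem. In concrete problems one can rarely check that all periodic orbits are nondegenerate. De Paulo, Hryniewicz, Kim and Salom\~ao \cite{dPHKS} proved an existence theorem that does not ask for this. We reprove it under fewer hypotheses.

\subsection{Transverse foliations and weakly convex flows}

Let $\lambda_0$ be the restriction of $\frac12\sum_i(x_i\,dy_i-y_i\,dx_i)$ to $S^3\subset\R^4$, and let $\xi_0=\ker\lambda_0$. We consider contact forms $\lambda=f\lambda_0$ with $f>0$, and write $R$ for the Reeb vector field. A Reeb orbit is a pair $P=(x,T)$, where $x$ is a periodic trajectory and $T>0$, the action, is one of its periods. The $k$-fold cover of $P$ is $P^k=(x,kT)$. We write $\P_j(\lambda)$ for the set of orbits with Conley--Zehnder index $j$, and $\P_j^{u,-1}(\lambda)$ for those among them that are simple, unknotted and have self-linking number $-1$. The form $\lambda$ is {\bf weakly convex} if all its orbits have index at least $2$.

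A {\bf transverse foliation} adapted to $\lambda$ consists of finitely many simple Reeb orbits, the binding, and a smooth foliation of their complement by properly embedded surfaces transverse to $R$, the regular leaves. The closure of a regular leaf is a compact immersed surface bounded by binding orbits, its asymptotic limits. Leaves are co-oriented by $R$. An end, or puncture, of a leaf is positive if the boundary orientation of its asymptotic limit is that of the flow, and negative otherwise.

\begin{dfn}\label{dfn_type}
A transverse foliation has {\bf type $l\geq0$} if its binding consists of hyperbolic orbits $P_{2,1},\dots,P_{2,l}\in\P_2^{u,-1}(\lambda)$ and orbits $P_{3,1},\dots,P_{3,l+1}\in\P_3^{u,-1}(\lambda)$, and the following holds. If $l=0$, it is an open book with disk-like pages. If $l\geq1$, it is called a {\bf weakly convex foliation}, and its regular leaves are:
\begin{itemize}
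\item[(a)] For each $i$, two rigid planes $U_{i,1},U_{i,2}$ with a positive puncture at $P_{2,i}$. The set $\S_i=U_{i,1}\cup P_{2,i}\cup U_{i,2}$ is a $C^1$-embedded sphere. The complement of $\bigcup_i\S_i$ has $l+1$ components $\U_j$, and $P_{3,j}\subset\U_j$.
\item[(b)] Whenever $\S_i\subset\partial\U_j$, a rigid cylinder $V_{j,i}\subset\U_j$ with a positive puncture at $P_{3,j}$ and a negative puncture at $P_{2,i}$.
\item[(c)] For each $j$, as many families of planes with a positive puncture at $P_{3,j}$ as $\partial\U_j$ has components. Each family is parametrized by $(0,1)$, and at either end it breaks onto a cylinder $V_{j,i}$ and a rigid plane asymptotic to $P_{2,i}$.
\end{itemize}
\end{dfn}

By the work of Hofer, Wysocki and Zehnder \cite{fols}, every nondegenerate weakly convex form admits a transverse foliation of some type $l$; see Theorem \ref{thm_HWZ}. That theorem is the starting point both of \cite{dPHKS} and of this paper.

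\subsection{Main results}

The main theorem of \cite{dPHKS} reads as follows.

\begin{thm}[de Paulo--Hryniewicz--Kim--Salom\~ao]\label{thm_old}
Let $\lambda=f\lambda_0$ be weakly convex, and assume:
\begin{itemize}
\item[I.] $\P_2(\lambda)=\P_2^{u,-1}(\lambda)$ consists of $l\geq1$ hyperbolic, mutually unlinked orbits.
\item[II.] Every orbit geometrically distinct from these has larger action than all of them.
\item[III.] $\link(P,P')=0$ for all $P\in\P_3^{u,-1}(\lambda)$ and $P'\in\P_2(\lambda)$.
\end{itemize}
Then $\lambda$ admits a weakly convex foliation of type $l$ whose index-$2$ binding orbits are the orbits in $\P_2(\lambda)$.
\end{thm}

We prove the following statement, which contains Theorem \ref{thm_old}.

\begin{thm}\label{thm_main}
Let $\lambda=f\lambda_0$ be weakly convex, and assume that every orbit of index $2$ is hyperbolic. Then $\lambda$ admits a transverse foliation of some type $l\geq0$. If {\rm III} holds, then every orbit in $\P_2(\lambda)$ belongs to its binding.
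\end{thm}

Thus II can be dropped, and only hyperbolicity is needed from I.

\begin{rem}
A separate statement in \cite[Section 3]{dPHKS} adds that, under I--III, the foliation can be taken to be the projection of a finite energy foliation for $\lambda$ itself. This refinement is not part of Theorem \ref{thm_old}, and we do not reprove it. Our foliation is the image, under a diffeomorphism close to the identity, of a projected finite energy foliation for a nearby form.
\end{rem}

Approximation by nondegenerate forms goes back to \cite{convex}. In \cite{convex,dPHKS,CGHHL} the holomorphic curves of the approximating forms are pushed to the limit, and a moduli space for the degenerate form is then studied. The criterion of Liu and Salom\~ao \cite{LS} starts from given rigid planes and a given interior orbit, and uses Bishop families, Fredholm theory and gluing.

Several ingredients below are borrowed. The winding of the $\xi_0$-component of the derivative of a curve was introduced in \cite{props2}. Its use to control degenerations appears in \cite{convex,Hry}, and \cite{Wendl} excludes multiple covers in limits of embedded curves in the nondegenerate setting. Exponential decay near a possibly degenerate orbit of index $3$ is an idea from \cite{convex}. The integral formula in Lemma \ref{lem_harnack} is the one behind Carleman's similarity principle. To our knowledge, the estimate in Proposition \ref{prop_key}, and its use in place of a limiting foliation, are new.

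\subsection{Sketch of proof of Theorem \ref{thm_main}}

Choose nondegenerate forms $\lambda_n\to\lambda$ that equal $\lambda$ near the index-$2$ orbits of bounded action, and let $\F_n$ be their foliations. The proof in \cite{dPHKS} constructs a foliation for $\lambda$ out of limits of leaves. It needs two generic choices of almost complex structure, an iterative selection of the index-$3$ orbits, compactness theorems for three kinds of leaves, and then Fredholm theory, intersection theory and gluing.

We keep one $\F_n$ instead. Match its index-$3$ binding orbits with orbits of $\lambda$ by a small diffeomorphism. After a time change, the two Reeb vector fields then differ by $o(1)$ times the distance to the binding, and they agree near the index-$2$ orbits. So it suffices to show that, away from those orbits, the Reeb vector field of $\lambda_n$ meets $\F_n$ at an angle at least $c$ times the distance to the binding, with $c>0$ independent of $n$.

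The $\xi_0$-component $\sigma$ of the derivative of a leaf never vanishes, and this gives a Harnack inequality. A small angle at one point therefore forces the leaf to be close to a cylinder over an orbit of index at least $3$. Near such a cylinder $\sigma$ decays exponentially. Hence the leaf reaches its asymptotic limit after moving, transversely to the flow, a distance bounded by a multiple of the initial angle.

\section{Basic definitions}

We use the round metric on $S^3$ and the product metric on $\R\times S^3$. The set $\J$ of complex structures on $\xi_0$ compatible with $d\lambda$ does not depend on $f$. Fix a nowhere vanishing section of $\xi_0$. Given $\lambda$ and $J\in\J$, let $X$ be its positive multiple with $d\lambda(X,JX)=1$, and define a complex-valued $1$-form $\eta$ by
\[
\eta(R)=0,\qquad \eta(X)=1,\qquad \eta(JX)=i .
\]
We identify $\xi_0$ with $S^3\times\C$ by means of $\eta$, and write $\pi\colon TS^3\to\xi_0$ for the projection along $R$.

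The asymptotic operator of $P=(x,T)$ is $A_P=-J\mathcal L_{TR}$, where $\mathcal L$ is the Lie derivative, acting on sections of $\xi_0$ along $t\mapsto x(Tt)$. It is self-adjoint on $L^2(\R/\Z,\C)$, viewed as a real Hilbert space, and has compact resolvent. Its eigenfunctions vanish nowhere. Their winding number is a nondecreasing function of the eigenvalue, and takes each integer value twice, counting multiplicities \cite[Section 3]{props2}. Let $w^-$ and $w^+$ be the windings of the largest negative and the smallest nonnegative eigenvalue. Then $w^+-w^-\in\{0,1\}$ and, by definition, $\cz(P)=w^-+w^+$. We record three consequences.
\begin{itemize}
\item[(Z1)] $\cz(P)\geq2\Leftrightarrow w^-\geq1$; \ $\cz(P)\leq3\Leftrightarrow w^-\leq1$; \ $\cz(P)\geq3\Leftrightarrow w^+\geq2$.
\item[(Z2)] If $\cz(P)\geq2$, then $\cz(P^k)\geq2k$. Indeed, the $k$-fold cover of an eigenfunction with negative eigenvalue is again such an eigenfunction.
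\item[(Z3)] If $\lambda_n\to\lambda$ in $C^\infty$ and $P_n$ are orbits of $\lambda_n$ of bounded action, then a subsequence converges in $C^\infty$ to an orbit $P$ of $\lambda$, and $\cz(P)\leq\cz(P_n)$ for large $n$. This follows from the Arzel\`a--Ascoli theorem and the continuity of the spectrum.
\end{itemize}

\subsection{Pseudo-holomorphic curves}

Let $\widetilde J$ be the $\R$-invariant almost complex structure on $\R\times S^3$ with $\widetilde J\partial_a=R$ and $\widetilde J|_{\xi_0}=J$. A map $\tilde u=(a,u)$ from an open subset of $\C$ to $\R\times S^3$ is $\widetilde J$-holomorphic if and only if
\begin{equation}\label{eq_CR}
u^*\eta=\sigma\,dz,\qquad da+i\,u^*\lambda=2a_z\,dz
\end{equation}
for some function $\sigma$. In that case $u^*d\lambda=|\sigma|^2dA$ and $\Delta a=|\sigma|^2$, where $dA$ is the area form of $\C$. The form $d\eta$ is a combination of $\lambda\wedge\eta$, $\lambda\wedge\bar\eta$ and $\eta\wedge\bar\eta$, so differentiating \eqref{eq_CR} gives
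\begin{equation}\label{eq_dbar}
|\sigma_{\bar z}|\leq C|\sigma|\,|du| .
\end{equation}
In cylindrical coordinates $z=e^{2\pi(s+it)}$ we put $Y=\pi u_s$ and $\hat\sigma=\eta(Y)=2\pi z\sigma$. Then $u^*\lambda=a_s\,dt-a_t\,ds$, and evaluating $u^*d\eta$ on $(\partial_s,\partial_t)$ gives
\begin{equation}\label{eq_cyl}
i\hat\sigma_s-\hat\sigma_t=a_s\,d\eta(Y,R)-a_t\,d\eta(R,JY)+d\eta(Y,JY).
\end{equation}
For a simple orbit $Q=(x,T)$, the trivial cylinder $Z_Q\colon\C\setminus\{0\}\to\R\times S^3$ is the embedding $Z_Q(e^{2\pi(s+it)})=(Ts,x(Tt))$.

The Hofer energy of $\tilde u$ is the supremum of $\int\tilde u^*d(\varphi(a)\lambda)$ over nondecreasing $\varphi\colon\R\to[0,1]$. We need two standard facts. The first is the basic bubbling argument: a blow-up of the gradient produces a nonconstant finite energy plane, and the $d\lambda$-area of such a plane is the action of a Reeb orbit.

\begin{thm}[Hofer \cite{Hofer93}]\label{thm_bubble}
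Let $(\lambda_n,J_n)\to(\lambda,J)$ in $C^\infty$, and let $\tilde u_n$ be $\widetilde J_n$-holomorphic maps on an open disk, with bounded Hofer energies. Suppose that their $d\lambda_n$-areas are bounded by a number smaller than every action of $\lambda$. Then $|d\tilde u_n|$ is locally uniformly bounded. Hence a subsequence converges in $C^\infty_{\rm loc}$ after translations in the $\R$-direction.
\end{thm}

\begin{thm}[Hofer--Wysocki--Zehnder \cite{props1}, Siefring \cite{Si}]\label{thm_asymp}
Let $\lambda$ be nondegenerate, and let $\tilde u$ be a finite energy curve with $\sigma\not\equiv0$. Suppose it has a positive puncture at $z=\infty$ or a negative puncture at $z=0$, with asymptotic limit $P=(x,T)$. Then, as $s\to+\infty$ or $s\to-\infty$ respectively, uniformly in $t$,
\[
u\to x(Tt+\mathrm{const}),\qquad a_s\to T,\qquad a_t\to0,\qquad e^{-\nu s}\hat\sigma\to e(t),
\]
where $e$ is an eigenfunction of $A_P$ with eigenvalue $\nu$. One has $\nu<0$ at a positive puncture and $\nu>0$ at a negative one.
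\end{thm}

\subsection{Finite energy foliations}

\begin{thm}[Hofer--Wysocki--Zehnder \cite{fols}]\label{thm_HWZ}
Let $\lambda=f\lambda_0$ be nondegenerate. For $J$ in a dense subset of $\J$, there is a transverse foliation $\F$ adapted to $\lambda$ with the following properties.
\begin{itemize}
\item[(i)] Every regular leaf is the image of an embedding $u$, where $\tilde u=(a,u)$ is a finite energy $\widetilde J$-holomorphic punctured sphere with one positive puncture.
\item[(ii)] The binding orbits have index $1$, $2$ or $3$. Their actions are at most a constant $L$ that depends only on an upper bound for $f$.
\item[(iii)] If no binding orbit has index $1$, then $\F$ has type $l$ for some $l\geq0$.
\end{itemize}
\end{thm}

\begin{rem}
For (iii) see \cite[Section 7.2]{fols}, complemented by \cite[Proposition 4.1]{lemos} and \cite[Appendix C]{dPS}. It is used in this same form in \cite{dPHKS}.

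The uniformity of $L$, also used in \cite{dPHKS}, is built into the construction in \cite{fols}. There the hypersurface $\sqrt f\,S^3$ is placed in a ball, the ball is compactified to $\C P^2$, and long necks are inserted along the hypersurface. The leaves arise by taking limits of pieces of holomorphic spheres of degree one. Let $L$ be the area of a line. By Stokes' theorem, the integral of $\lambda$ over a regular slice $\{a=\mathrm{const}\}$ of such a sphere is the area of the part below the slice, measured with $d\lambda$ in the neck. So it is at most $L$. Since $\lambda\geq0$ along the slice, the bound passes to the slices of the leaves, and hence to their asymptotic limits.
\end{rem}

\begin{thm}[Albers--Bramham--Wendl {\cite[Appendix A]{ABW}}]\label{thm_ABW}
Let $U\subset S^3$ be open. Among the positive functions $h$ equal to $1$ outside $U$, those for which every Reeb orbit of $h\lambda$ meeting $U$ is nondegenerate form a $C^\infty$-residual subset.
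\end{thm}

\section{Proof of Theorem \ref{thm_main}}

Let $\lambda$ be as in Theorem \ref{thm_main}. Fix a constant $L$ for which Theorem \ref{thm_HWZ}-(ii) holds for all nondegenerate forms near $\lambda$.

A hyperbolic orbit has a neighborhood containing no other periodic trajectory. By (Z3) and weak convexity, $\lambda$ therefore has only finitely many index-$2$ orbits of action at most $L$. They are simple by (Z2). Let $B$ be their union. Let $N$ be the closure of an open neighborhood of $B$, so small that it contains no other periodic trajectory.

Theorem \ref{thm_ABW} gives forms $\lambda_n\to\lambda$ in $C^\infty$, equal to $\lambda$ on $N$, all of whose orbits meeting $S^3\setminus N$ are nondegenerate. The remaining orbits cover orbits in $B$, so $\lambda_n$ is nondegenerate. Fix any $J\in\J$, and choose $J_n\to J$ and foliations $\F_n$ as in Theorem \ref{thm_HWZ}. We write $R_n$, $\eta_n$ for the objects associated with $(\lambda_n,J_n)$.

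\begin{lem}\label{lem_binding}
After passing to a subsequence, all $\F_n$ have the same type $l$ and the same index-$2$ binding orbits $P_{2,1},\dots,P_{2,l}\subset B$. Their index-$3$ binding orbits $P^n_{3,j}$ converge in $C^\infty$ to orbits $P_{3,j}\in\P_3^{u,-1}(\lambda)$.
\end{lem}

\begin{proof}
By (Z3), any sequence of binding orbits $P_n$ of $\F_n$ has a subsequence converging to an orbit $P$ of $\lambda$ with action at most $L$ and $2\leq\cz(P)\leq\cz(P_n)\leq3$. So for large $n$ no binding orbit has index $1$, and Theorem \ref{thm_HWZ}-(iii) applies. If $\cz(P)=2$, then $P\subset B$, so $P_n\subset N$ and $P_n=P$ for large $n$. Hence the index-$2$ binding orbits eventually lie in $B$, which bounds $l$, and limits of index-$3$ binding orbits have index $3$. These limits are simple by (Z2). Being $C^\infty$-limits of the transverse knots $P^n_{3,j}$, they are unknotted and have self-linking number $-1$.
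\end{proof}

For a point $y$ on a regular leaf of $\F_n$, let $P_n^+(y)$ be the asymptotic limit of that leaf at its positive puncture. Let $\theta_n(y)>0$ be the distance in $T_yS^3$ from $R_n(y)$ to the tangent plane of the leaf. Our main estimate is the following.

\begin{prop}\label{prop_key}
For every compact set $K\subset S^3\setminus B$ there is $c>0$ such that
\[
\theta_n(y)\geq c\,\dist\big(y,P_n^+(y)\big)
\]
for all large $n$ and all $y\in K$ outside the binding of $\F_n$.
\end{prop}

We prove it in Sections \ref{sec_harnack}--\ref{sec_key} and deduce Theorem \ref{thm_main} in Section \ref{sec_end}. The letter $C$ denotes constants independent of $n$.

\subsection{A Harnack inequality for the leaves}\label{sec_harnack}

Let $\M_n$ be the set of maps $\tilde u=(a,u)$ as in Theorem \ref{thm_HWZ}-(i) that parametrize regular leaves of $\F_n$ and have their positive puncture at $\infty$. The domain is $\C$, or $\C\setminus\{q\}$ with $q$ the negative puncture. The set $\M_n$ is invariant under $\R$-translations and under the substitutions $z\mapsto\alpha z+\beta$, $\alpha\neq0$.

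Let $T^\pm$ be the actions of the asymptotic limits of $\tilde u\in\M_n$, and define a measure on $\C$ by
\[
\mu=|\sigma|^2dA+T^-\delta_q ,
\]
omitting the last term for planes. By Stokes' theorem, both $\mu(\C)$ and the Hofer energy of $\tilde u$ equal $T^+\leq L$. We write $D_r(z)$ for the open disk of radius $r$ about $z$.

By Theorem \ref{thm_asymp}, $a_z=O(1/|z|)$ at $\infty$ and $a_z=(T^-+o(1))/(4\pi(z-q))$ at $q$. Since $4a_{z\bar z}=|\sigma|^2$, the Cauchy--Pompeiu formula gives
\begin{equation}\label{eq_az}
a_z(z)=\frac1{4\pi}\int_\C\frac{d\mu(\zeta)}{z-\zeta}.
\end{equation}
Let $D$ be any disk of radius $r$. Then $\int_D|a_z|\,dA\leq Lr/2$ by \eqref{eq_az}, and $\int_D|\sigma|\,dA\leq r\sqrt{\pi L}$ by the Cauchy--Schwarz inequality. In view of \eqref{eq_CR},
\begin{equation}\label{eq_morrey}
\int_D|d\tilde u|\,dA\leq Cr .
\end{equation}

\begin{lem}\label{lem_harnack}
For every $\tilde u\in\M_n$ we have $\sigma=e^g$ for a smooth function $g$. If $D_{2r}(z_0)$ lies in the domain of $\tilde u$ and $r|d\tilde u|\leq M$ on it, then
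\[
|g(z)-g(z_0)|\leq C(1+M)\qquad\text{for all } z\in D_r(z_0),
\]
where $C$ is independent of $n$, $\tilde u$, $z_0$, $r$ and $M$.
\end{lem}

\begin{proof}
Since $u$ is an immersion transverse to $R_n$, the function $\sigma$ has no zeros. For planes this gives $g$. For cylinders, the winding number of $(z-q)\sigma$ along circles about $q$ does not depend on the radius. By Theorem \ref{thm_asymp} and (Z1), it is at most $1$ on large circles and at least $1$ on small ones. So $\sigma$ has winding number $0$, and $g$ exists. Theorem \ref{thm_asymp} also shows that $g=O(\log|z|)$ at $\infty$ and $g=O(|\log|z-q||)$ at $q$, with constants depending on $\tilde u$.

We may assume $z_0=0$ and $r=1$. Apply the Cauchy--Pompeiu formula to $g$ on $D_\varrho(0)\setminus D_{1/\varrho}(q)$, or on $D_\varrho(0)$ for planes, at the points $z$ and $0$, and subtract. The boundary terms are $O(\varrho^{-1}\log\varrho)$. Letting $\varrho\to\infty$, we get
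\[
g(z)-g(0)=\frac1\pi\int_\C g_{\bar\zeta}(\zeta)\Big(\frac1{z-\zeta}+\frac1\zeta\Big)dA(\zeta).
\]
By \eqref{eq_dbar}, $|g_{\bar\zeta}|\leq C|d\tilde u|$. For $|z|<1$, the disk $D_2(0)$ therefore contributes at most $CM$. On the annulus $2^j\leq|\zeta|\leq2^{j+1}$, $j\geq1$, the kernel has modulus at most $2\cdot4^{-j}$. By \eqref{eq_morrey}, this annulus contributes at most $C2^{-j}$. Summing over $j$ gives the claim.
\end{proof}

\subsection{Compactness properties of the leaves}

By a \emph{sequence of leaves} we mean a sequence $\tilde u_n\in\M_n$, with $n$ ranging over any infinite set of indices. We write $\sigma_n$, $\mu_n$ for the associated objects. Fix $\hbar>0$ such that all orbits of $\lambda$ and of the $\lambda_n$ have action greater than $2\hbar$.

Given a sequence of leaves, pass to a subsequence such that $\mu_n$ converges to a measure $\mu$ against compactly supported continuous functions. The set
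\[
\Gamma=\{z\in\C:\mu(\{z\})\geq2\hbar\}
\]
is finite. Each point outside $\Gamma$ is the center of a closed disk whose $\mu_n$-measure is less than $2\hbar$ for large $n$. This disk contains no negative puncture, and Theorem \ref{thm_bubble} applies to it. So, after $\R$-translations, a further subsequence converges in $C^\infty_{\rm loc}(\C\setminus\Gamma)$ to a $\widetilde J$-holomorphic map $\tilde v=(b,v)$. Convergence of a sequence of leaves is always meant in this sense.

\begin{lem}\label{lem_limit}
Let a sequence of leaves converge to $\tilde v$ as above.
\begin{itemize}
\item[(i)] For every compact $E\subset\C\setminus\Gamma$ there is $C$ such that $\max_E|\sigma_n|\leq C\min_E|\sigma_n|$ for large $n$.
\item[(ii)] Suppose that $\pi\circ dv$ vanishes at some point. Then either $\mu=0$ and $\tilde v$ is constant, or
\[
\tilde v=Z_Q\circ p,\qquad p(z)=\alpha\prod_{z_i\in\Gamma}(z-z_i)^{k_i},\qquad \mu=T\sum_{z_i\in\Gamma}k_i\delta_{z_i},
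\]
where $Q=(x,T)$ is a simple orbit of $\lambda$, $\alpha\neq0$, $\Gamma\neq\emptyset$ and $k_i\geq1$. In particular, $T\deg p\leq L$.
\end{itemize}
\end{lem}

\begin{proof}
Since $\C\setminus\Gamma$ is connected, (i) follows from Lemma \ref{lem_harnack} applied along chains of disks.

In case (ii), assertion (i) shows that $\sigma_n\to0$ locally uniformly outside $\Gamma$. Hence $\pi\circ dv\equiv0$ and $\mu=\sum_{z_i\in\Gamma}m_i\delta_{z_i}$ with $m_i>0$. Formula \eqref{eq_az} passes to the limit, because its kernel tends to $0$ at infinity and the $\mu_n$ have bounded mass and locally bounded densities outside $\Gamma$. By \eqref{eq_CR},
\[
db+i\,v^*\lambda=\sum_{z_i\in\Gamma}\frac{m_i}{2\pi}\,\frac{dz}{z-z_i}.
\]
If $\Gamma=\emptyset$, then $\tilde v$ is constant. Otherwise, since $dv=v^*\lambda\otimes R$, there is a trajectory $x$ with $v(z)=x\big(\sum_i\frac{m_i}{2\pi}\arg(z-z_i)\big)$. As $v$ is single-valued, $x$ is periodic and each $m_i$ is a multiple $k_iT$ of its least period $T$. Integrating $db$ gives the stated form of $\tilde v$.
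\end{proof}

\subsection{Leaves near an orbit of index at least $3$}

Fix a simple orbit $Q=(x,T)$ of $\lambda$ with $\cz(Q)\geq3$. By (Z2), $\cz(Q^k)\geq3$ for every $k\geq1$. We use cylindrical coordinates $z=e^{2\pi(s+it)}$, and $\|\cdot\|$ denotes the norm of $L^2(\R/\Z)$. Given $k\geq1$ and $\tilde u\in\M_n$, put
\[
d(s)=\inf_{\alpha\neq0}\ \max_t\ \dist\big(\tilde u(s,t),Z_Q(\alpha e^{2\pi ikt})\big),
\]
and $d(s)=\infty$ if the circle $|z|=e^{2\pi s}$ contains the negative puncture. The function $d\colon\R\to[0,\infty]$ is continuous.

\begin{lem}\label{lem_decay}
For each $k\geq1$ there are $\varepsilon,\delta,\kappa>0$ such that, for all large $n$, all $\tilde u\in\M_n$ and all $s$ with $d(s)\leq\varepsilon$, the following hold on the circle $\{s\}\times\R/\Z$:
\begin{equation}\label{eq_decay}
|a_t|<a_s,\qquad |\hat\sigma|\leq\kappa\|\hat\sigma(s,\cdot)\|,\qquad \frac d{ds}\log\|\hat\sigma(s,\cdot)\|\leq-\delta .
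\end{equation}
\end{lem}

\begin{proof}
Let $-2\delta$ be the largest negative eigenvalue of $A=A_{Q^k}$. If no $\varepsilon$ and $\kappa$ work, then after rescaling we find a sequence of leaves with $d_n(0)\to0$ that violates \eqref{eq_decay} at $s=0$, with constants $\kappa_n\to\infty$. We may assume that it converges to some $\tilde v$.

On the unit circle minus $\Gamma$ we have $\tilde v(z)=Z_Q(\alpha z^k)$ for some $\alpha\neq0$. So $\tilde v$ is nonconstant and $\pi\circ dv$ vanishes there. By Lemma \ref{lem_limit}, $\tilde v=Z_Q\circ p$. Since $Z_Q$ is injective, $p=\alpha z^k$ and $\Gamma=\{0\}$. Thus $\tilde u_n$ converges in $C^\infty_{\rm loc}(\R\times\R/\Z)$ to the cylinder over $Q^k$, and the first inequality holds for large $n$.

Put $\tau_n=\hat\sigma_n/\|\hat\sigma_n(0,\cdot)\|$. The limit satisfies $|d\tilde v|\leq C/|z|$. For each $z_0\neq0$ and large $n$, Lemma \ref{lem_harnack} therefore applies with $r=|z_0|/4$ and a constant $M$ independent of $z_0$. Along chains of such disks we obtain $C_0>1$ such that, on each compact set and for large $n$,
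\begin{equation}\label{eq_growth}
C_0^{-1-|s|}\leq|\tau_n(s,t)|\leq C_0^{1+|s|}.
\end{equation}
In particular, the second inequality holds for large $n$.

Divide \eqref{eq_cyl} by $\|\hat\sigma_n(0,\cdot)\|$, leaving one factor $\pi u_s$ of the last term as a coefficient. The result is a real-linear Cauchy--Riemann equation for $\tau_n$, whose coefficients converge in $C^\infty_{\rm loc}$. By \eqref{eq_growth} and elliptic regularity, a subsequence of $\tau_n$ converges in $C^\infty_{\rm loc}$ to a function $\tau$ satisfying \eqref{eq_growth}. Regard $\tau$ as a section of $\xi_0$. Since $a_s\to kT$, $a_t\to0$ and $\pi u_s\to0$, the limit equation is
\[
i\tau_s=\tau_t+kT\,d\eta(\tau,R)=\mathcal L_{kTR}\,\tau,\qquad\text{that is,}\qquad\tau_s=A\tau .
\]
The component of $\tau(s,\cdot)$ in the eigenspace of an eigenvalue $\nu$ is $e^{\nu s}e_\nu$ for a fixed $e_\nu$. By \eqref{eq_growth}, $e_\nu=0$ when $|\nu|>\log C_0$. So $\tau=\sum e^{\nu s}e_\nu$ is a finite sum.

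Let $\nu_*$ be the largest eigenvalue with $e_{\nu_*}\neq0$. The function $\tau$ has no zeros, and each loop $\tau(s,\cdot)$ has winding number $1$, because $\hat\sigma_n=2\pi ze^{g_n}$. Since $e^{-\nu_*s}\tau(s,\cdot)\to e_{\nu_*}$ uniformly as $s\to+\infty$, the eigenfunction $e_{\nu_*}$ has winding number $1$. By (Z1), $\nu_*$ is negative, so $\nu_*\leq-2\delta$. By orthogonality, $\frac d{ds}\log\|\tau(s,\cdot)\|\leq\nu_*\leq-2\delta$. Hence the third inequality also holds for large $n$ in the subsequence, a contradiction.
\end{proof}

\begin{lem}\label{lem_trap}
Suppose that a sequence of leaves converges to $Z_Q\circ p$, where $p$ is a nonconstant polynomial. Let $P_n^+$ be the positive asymptotic limit of $\tilde u_n$. Then there are $s_0$ and $C$ such that $\Gamma\subset\{|z|<e^{2\pi s_0}\}$ and, for large $n$,
\begin{equation}\label{eq_trap}
\dist\big(u_n(s_0,0),P_n^+\big)\leq C\|\hat\sigma_n(s_0,\cdot)\| .
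\end{equation}
\end{lem}

\begin{proof}
Let $k$ be the largest degree of a polynomial $p'$ such that $Z_Q\circ p'$ is the limit of some sequence of leaves. It exists because $T\deg p'\leq L$. We prove the lemma for every sequence with $\deg p=k$, and show along the way that $k=1$. This covers all cases.

Take $\varepsilon,\delta,\kappa$ from Lemma \ref{lem_decay} for this $k$. Choose $s_0$ so large that $\Gamma\subset\{|z|<e^{2\pi s_0}\}$ and the function $d$ of the map $Z_Q\circ p$ is less than $\varepsilon/2$ on $[s_0,\infty)$. Put
\[
S_n=\sup\{S:d_n\leq\varepsilon\text{ on }[s_0,S]\},\qquad\rho_n=\|\hat\sigma_n(s_0,\cdot)\| .
\]
Then $S_n\to\infty$ and $\rho_n\to0$. By \eqref{eq_decay},
\begin{equation}\label{eq_exp}
|\hat\sigma_n(s,t)|\leq\kappa\rho_ne^{-\delta(s-s_0)}\qquad\text{for }s_0\leq s<S_n .
\end{equation}
This part of the cylinder is foliated by the gradient lines of $a_n$, which are graphs $t=t(s)$ over $[s_0,S_n)$ with $|t'|=|\partial_ta_n/\partial_sa_n|<1$. The form $u_n^*\lambda_n$ vanishes on them, so their images have speed at most $C|\hat\sigma_n|$. By \eqref{eq_exp},
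\begin{equation}\label{eq_length}
\text{the image under $u_n$ of each gradient line has length at most }C\rho_n .
\end{equation}

We claim that $S_n=\infty$ for large $n$. Otherwise $d_n(S_n)=\varepsilon$ along a subsequence. We may assume that the leaves $z\mapsto\tilde u_n(e^{2\pi S_n}z)$ converge to some $\tilde v'=(b',v')$, with limit measure $\mu'$. The $\mu_n$-measure of $\{|z|\leq e^{2\pi s_0}\}$ tends to $kT$, and the rescaling shrinks this disk to $0$. Hence $\mu'(\{0\})\geq kT$. Inside the unit disk, $\pi\circ dv'$ vanishes by \eqref{eq_exp}, and $v'$ takes values in $Q$ by \eqref{eq_length}. By Lemma \ref{lem_limit}, $\tilde v'=Z_Q\circ p'$, where $p'$ vanishes to order at least $k$ at $0$. The maximality of $k$ forces $p'=\alpha z^k$. The convergence is then uniform on the unit circle, so $d_n(S_n)\to0$. This contradiction proves the claim.

The image of the gradient line starting at $(s_0,0)$ now approaches $P_n^+$, so \eqref{eq_length} gives \eqref{eq_trap}. In particular, $\dist(P_n^+,Q)\to0$. By \eqref{eq_exp}, the action of $P_n^+$ is $\mu_n(\C)=kT+o(1)$. Thus $P_n^+\to Q^k$, and (Z2) and (Z3) give $2k\leq\cz(Q^k)\leq3$. Hence $k=1$.
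\end{proof}

\subsection{The uniform transversality estimate}\label{sec_key}

\begin{proof}[Proof of Proposition \ref{prop_key}]
If the statement fails, then along a subsequence there are points $y_n\in K$ on regular leaves such that
\begin{equation}\label{eq_contra}
\theta_n(y_n)\big/\dist\big(y_n,P_n^+(y_n)\big)\to0 .
\end{equation}
In particular, $\theta_n(y_n)\to0$. Choose $\tilde u_n\in\M_n$ with $u_n(0)=y_n$. Since $\mu_n(\{0\})=0$ and $\mu_n(\C)>2\hbar$, we can rescale the domain so that
\[
\mu_n\big(D_1(0)\big)\leq\hbar\leq\mu_n\big(\overline{D_1(0)}\big).
\]
Pass to a limit $\tilde v$. The normalization gives $0\notin\Gamma$ and $\mu\neq0$. In particular, $|du_n(0)|$ is bounded.

Let $e_1,e_2$ be the partial derivatives of $u_n$ at $0$ in the real and imaginary directions. Their $\xi_0$-components have norm at most $C|\sigma_n(0)|$, so
\[
|\sigma_n(0)|^2=(\lambda_n\wedge d\lambda_n)(R_n,e_1,e_2)\leq C\theta_n(y_n)\,|e_1\wedge e_2|\leq C\theta_n(y_n)\,|\sigma_n(0)|\,|du_n(0)| .
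\]
Hence $|\sigma_n(0)|\leq C\theta_n(y_n)\to0$. By Lemma \ref{lem_limit}-(ii), $\tilde v=Z_Q\circ p$ for a simple orbit $Q$ of action at most $L$ and a nonconstant polynomial $p$. This orbit passes through $v(0)\in K$, so it is not contained in $B$. By weak convexity, $\cz(Q)\geq3$.

Take $s_0$ from Lemma \ref{lem_trap}, and a smooth path $\gamma\colon[0,1]\to\C\setminus\Gamma$ from $0$ to $e^{2\pi s_0}$. By Lemma \ref{lem_limit}-(i), $|\sigma_n|\leq C\theta_n(y_n)$ on $\gamma$ and on the circle $|z|=e^{2\pi s_0}$. So \eqref{eq_trap} gives
\[
\dist\big(u_n(\gamma(1)),P_n^+(y_n)\big)\leq C\theta_n(y_n).
\]
Let $\phi^n$ be the flow of $R_n$, and put $H_n(r)=\int_0^r(u_n\circ\gamma)^*\lambda_n$. The functions $H_n$ are uniformly bounded. The path $r\mapsto\phi^n_{-H_n(r)}(u_n(\gamma(r)))$ starts at $y_n$. Its velocity is the image of the $\xi_0$-component of $(u_n\circ\gamma)'$ under $d\phi^n_{-H_n(r)}$, so its length is at most $C\theta_n(y_n)$. Its endpoint is also within $C\theta_n(y_n)$ of $P_n^+(y_n)$, because this orbit is invariant and the maps $\phi^n_{-H_n(1)}$ are uniformly Lipschitz. Therefore $\dist(y_n,P_n^+(y_n))\leq C\theta_n(y_n)$, which contradicts \eqref{eq_contra}.
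\end{proof}

\subsection{Moving the foliation}\label{sec_end}

Choose an open neighborhood $N'\subset N$ of $B$ whose closure misses the orbits $P_{3,j}$ of Lemma \ref{lem_binding}. We apply Proposition \ref{prop_key} with $K=S^3\setminus N'$.

\begin{lem}\label{lem_distinct}
The orbits $P_{3,1},\dots,P_{3,l+1}$ are pairwise distinct.
\end{lem}

\begin{proof}
Suppose that $P_{3,j}=P_{3,j'}$ with $j\neq j'$. The union of the spheres $\S_i^n$ of $\F_n$ separates $P^n_{3,j}$ from $P^n_{3,j'}$, so its distance $r_n>0$ from $P^n_{3,j}$ tends to $0$. Take a geodesic of length $r_n$ from $P^n_{3,j}$ to a point $y_n$ of that union. For large $n$, the point $y_n$ lies in $K$, on a rigid plane, and at a distance from $P_n^+(y_n)\subset B$ that is bounded below. By minimality, the geodesic is orthogonal to $R_n$ at its initial point and to the rigid plane at $y_n$. Hence $\theta_n(y_n)\leq Cr_n\to0$, contrary to Proposition \ref{prop_key}.
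\end{proof}

\begin{proof}[Proof of Theorem \ref{thm_main}]
Write $P_{3,j}=(x_j,T_j)$ and $P_{3,j}^n=(x_j^n,T_j^n)$, parametrized so that $x_j^n(T_j^n\,\cdot)\to x_j(T_j\,\cdot)$ in $C^\infty$. By Lemma \ref{lem_distinct}, the limit loops are disjoint embedded circles, and they have disjoint tubular neighborhoods that miss $N'$. Cutting off the displacement of the loops in these neighborhoods, we obtain diffeomorphisms $\psi_n\to\mathrm{id}$ in $C^\infty$, equal to the identity on $N'$, with
\[
\psi_n\big(x_j(T_jt)\big)=x_j^n(T_j^nt).
\]
Choose positive functions $h_n\to1$ in $C^\infty$, equal to $1$ on $N'$ and to $T_j/T_j^n$ on $P^n_{3,j}$. The vector fields
\[
W_n=h_n\,(\psi_n)_*R-R_n
\]
tend to $0$ in $C^1$. They vanish on $N'$ and on each $P^n_{3,j}$, hence on the whole binding of $\F_n$. So $|W_n(y)|\leq\epsilon_n\dist(y,P_n^+(y))$ outside the binding, with $\epsilon_n\to0$.

Fix $n$ large, with $\epsilon_n<c$. Then $|W_n|<\theta_n$ at every point outside the binding: on $K$ by Proposition \ref{prop_key}, and on $N'$ because $W_n=0$ there. Thus $(\psi_n)_*R$ is transverse to all regular leaves of $\F_n$, and crosses them in the same direction as $R_n$. It follows that
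\[
\F=\psi_n^{-1}(\F_n)
\]
is a transverse foliation adapted to $\lambda$, with binding $P_{2,1},\dots,P_{2,l},P_{3,1},\dots,P_{3,l+1}$. By Lemma \ref{lem_binding}, the binding orbits are as required in Definition \ref{dfn_type}. The signs of the punctures and the description of the leaves are preserved by $\psi_n$. So $\F$ has type $l$.

Finally, suppose that some $P'\in\P_2(\lambda)$ is not a binding orbit. It is transverse to the leaves, so it cannot be contained in the finitely many rigid ones. It therefore meets a plane asymptotic to some $P_{3,j}$. The closure of this plane is a disk bounded by $P_{3,j}$, and all its intersections with $P'$ are positive. Hence $\link(P_{3,j},P')>0$, and III fails. This proves Theorem \ref{thm_main}, and with it Theorem \ref{thm_old}.
\end{proof}

\end{document}
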